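\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\s}{\mathfrak s}
\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}
\begin{document}

\title{Group classification of the general evolution equation of arbitrary order: point and contact symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the non-linearizable evolution equations in one spatial variable, of any order $n\ge2$, by their contact symmetries and by their point symmetries. The setting is local and complex analytic. Every equation is reduced to an explicit normal form, and every algebra in the list is shown to be the maximal invariance algebra of an explicit equation in each sufficiently high order. We also find all equations with exactly $n+4$ contact symmetries. These results extend the second-order classification of Zhdanov and Lahno and supply the invariant equations that Magadeev's classification of symmetry algebras left unconstructed.
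\end{abstract}

The subject of this paper is the group classification of the equations
\begin{equation}\label{eq}
u_t=F(t,x,u,u_1,\dots,u_n),\qquad n\ge2,\quad F_{u_n}\ne0 .
\end{equation}
We write $u_i=\partial^iu/\partial x^i$ and $p=u_1$, and denote the total $x$-derivative by $D$. All functions are complex analytic, and all statements are local near a generic point.

For differential functions $f,g$ put $f_*=\sum f_{u_i}D^i$ and $[f,g]=g_*f-f_*g$. This is a Lie bracket. We identify a function $\varphi(x,u,p)$ with the prolonged contact vector field
\[
X_\varphi=\sum_{i\ge0}(D^i\varphi)\,\partial_{u_i}-\varphi_pD,\qquad
[\varphi,g]=X_\varphi g-\varphi_ug,\qquad [X_\varphi,D]=(D\varphi_p)D .
\]
It is a point field when $\varphi$ is affine in $p$. In particular, for $\eta=\eta(x)$,
\begin{equation}\label{ad}
\begin{gathered}
[\eta,g]=g_*\eta,\qquad [p,g]=-g_x,\\
[u,g]=\sum u_ig_{u_i}-g,\qquad [xp,g]=\sum iu_ig_{u_i}-xg_x .
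\end{gathered}
\end{equation}

Every contact symmetry of \eqref{eq} has the form $Q=\tau(t)\partial_t+X_\varphi$ with $\varphi=\varphi(t,x,u,p)$ \cite{Mag}. The determining equation is
\begin{equation}\label{det}
\psi_t=[\psi,F],\qquad \psi=\varphi-\tau F .
\end{equation}
To classify means to find all $F$ together with the solutions of \eqref{det}. Instead of adding one symmetry at a time, we restrict the whole algebra to one moment of time. This turns the problem into a \emph{linear} one for $F$, which can be solved for all orders at once.

For $n=2$, point symmetries of quasilinear equations were classified in \cite{BLZ}. Zhdanov and Lahno \cite{ZL} approached the general second-order equation through the substitution $v=u_x$. Some symmetries become nonlocal under this substitution, and the corresponding equations were listed there for algebras of dimension at most three. Semi-simple point algebras were studied in \cite{ZL07}. Huang, Zhdanov and Qu \cite{HZQ} treated, again for $n=2$, contact algebras that are non-solvable or of dimension at most four. For arbitrary $n$, two subclasses are analysed in \cite{BL}. Equations invariant under a prescribed time-independent group are described in \cite{OST}.

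The closest earlier work is that of Magadeev \cite{Mag}, which followed Sokolov's \cite{Sok}. Magadeev proved that the contact symmetry algebra of \eqref{eq} is infinite-dimensional exactly when the equation is linearizable by a contact transformation. Otherwise its dimension is at most $n+5$, with equality only for equations equivalent to
\begin{equation}\label{max}
u_t=u_n^{(1-n)/(1+n)} .
\end{equation}
He also listed the finite-dimensional contact algebras that occur. As is pointed out in \cite{OBP}, the equations having these algebras as maximal invariance algebras were not constructed. We construct them, and we solve the point problem as well. We know Magadeev's list only from the accounts in \cite{OBP,BL}. It is not used below, and we have not compared it with ours case by case.

The contact transformations relating equations of the class \eqref{eq} consist of a change $\bar t=\theta(t)$ and a $t$-dependent contact transformation of $(x,u,p)$ \cite{Mag}. In the point classification the latter must be a point transformation. From now on $\g$ is the maximal contact (or point) invariance algebra, and we assume $\dim\g<\infty$. By Magadeev's theorem this leaves aside only linearizable equations. The next two lemmas hold in both settings. The formula $e^{tN}\psi_0$ in the second is familiar from the theory of time-dependent symmetries \cite{Fu}.

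\begin{lemma}\label{inj}
A symmetry whose function $\psi$ vanishes at one moment $t=t_0$ is zero.
\end{lemma}

\begin{proof}
By \eqref{det} all $t$-derivatives of $\psi$ vanish at $t_0$, so $\psi=0$. As $F$ has order at least two, $\tau=0$ and $\varphi=0$.
\end{proof}

If some symmetry has $\tau\ne0$, its flow straightens it to $\partial_t$, and then $F_t=0$.

\begin{lemma}\label{aut}
Let $F_t=0$.
\begin{itemize}
\item[(a)] The map $\psi\mapsto\psi|_{t=0}$ identifies $\g$ with $\C F\oplus\bb$, where $\bb$ is a Lie algebra of functions $\varphi(x,u,p)$ and
\begin{equation}\label{main}
[\varphi,F]=\chi(\varphi)F+\delta\varphi,\qquad \delta\varphi\in\bb,\quad \varphi\in\bb .
\end{equation}
Here $\chi$ is a character of $\bb$.
\item[(b)] If any finite-dimensional algebra $\bb$ satisfies \eqref{main}, then the equation admits the symmetries $\psi=e^{tN}\psi_0$, where $\psi_0\in\C F\oplus\bb$ and $N=[\,\cdot\,,F]$.
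\item[(c)] Two such equations, with $\bb$ and $\bar\bb$ as in (a), are equivalent if and only if a transformation of $(x,u,p)$ takes $\bb$ to $\bar\bb$ and $F$ into $c\bar F+\bar\bb$ for some $c\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map is injective by Lemma~\ref{inj}. Its image is a Lie algebra containing $F$, and the symmetries with $\tau(0)=0$ give a complementary subalgebra $\bb$. This subalgebra acts on the one-dimensional quotient by a character.

(b) The operator $N$ preserves $\C F\oplus\bb$, so $e^{tN}\psi_0$ has the form $\varphi-\tau F$ and solves \eqref{det}.

(c) Given an equivalence, translate time so that $\theta(0)=0$ and restrict to $t=0$. Conversely, for $\varphi_0\in\bb$ take the symmetry with $\psi|_{t=0}=-(cF+\varphi_0)$, and straighten it by a transformation that is the identity at $t=0$. The new equation is $u_t=cF+\varphi_0$, with the same $\bb$.
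\end{proof}

We thus have to solve \eqref{main} for all finite-dimensional algebras $\bb$ of contact fields in the plane. These algebras and their differential invariants were found by Lie; see \cite[Tables 1--5]{Olv}. The list below gives each realization $\bb$, functions $R,\rho,I$ (and sometimes $I_0$), and certain \emph{additional terms}. Finding these terms is the main step of the classification.

The notation is as follows.
\begin{itemize}
\item $V$ is a $k$-dimensional space of functions of $x$, and $L$ is the monic operator of order $k$ with kernel $V$. We put $w=Lu$ and $w_i=D^iw$.
\item In cases 3--8, $k\ge2$. In cases 3 and 4, $L$ has constant coefficients, and $m\ge0$ is the multiplicity of $\lambda$ as a root of $L$. In cases 5--10, $L=D^k$ and $\ell=x^2p-(k-1)xu$.
\item $A$, $A_0$ and $M$ are differential operators of order less than $k$. We require $AV\subset V$, and $A_0$ has constant coefficients with $e^{\lambda x}A_0V\subset V$.
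\item In case 1, $MV\subset\C$. In case 3 with $L=DL_1$, $M=\mu L_1$. In case 5 with $\alpha=k-1$ and in case 9 with $k=1$, $M=\mu D^{k-1}$. Otherwise $M=0$.
\item Greek letters other than $\eta$ and $\rho$ denote constants. A term is allowed only if $M=0$ and the conditions in square brackets hold.
\end{itemize}

\begin{enumerate}
\item $\bb=V$, $k\ge0$.\\
$R=e^{Mu}$, $\rho=1$, $I_0=x$, $I=w$. Term: $Au$.

\item $\bb=V+\langle u\rangle$, $k\ge1$, with $L=D$ if $k=1$.\\
$R=w^\nu$, $\rho=1$, $I_0=x$, $I=w_1/w$.\\
Terms: $Au$ $[\nu=1]$; \ $\eta\ln w$, $\eta\in V$ $[\nu=0]$; \ $u^2$ $[\nu=2,\ k=1]$.

\item $\bb=V+\langle p\rangle$.\\
$R=e^{\lambda x+Mu}$, $\rho=1$, $I=w$.\\
Terms: $e^{\lambda x}A_0u$; \ $x^me^{\lambda x}$; \ $xp$ $[\lambda=0,\ L=D^k]$; \ $e^{\lambda x}p^2$ $[L=D(D+\lambda)]$.

\item $\bb=V+\langle p,u\rangle$.\\
$R=e^{\lambda x}w^\nu$, $\rho=1$, $I=w_1/w$.\\
Terms: $e^{\lambda x}A_0u$ $[\nu=1]$; \ $x(p-\beta u)$ $[\nu=1,\ \lambda=0,\ L=(D-\beta)^k]$;\\
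$x^me^{\lambda x}$ and $e^{\lambda x}\ln w$ $[\nu=0,\ m\ge1]$;\\
$e^{\lambda x}(p-\beta u)^2$ $[\nu=2,\ L=(D-\beta)(D+\lambda)]$.

\item $\bb=V+\langle p,S\rangle$, $S=xp-\alpha u$, $\alpha\ne k$.\\
$R=\rho^{\sigma-\alpha}e^{Mu}$, $\rho=w^{1/(k-\alpha)}$, $I=w_1/(w\rho)$.\\
Terms: $u_j$ $[\sigma=j,\ 0\le j<k]$; \ $x^k$ $[\sigma=\alpha-k]$; \ $\ln\rho$ $[\sigma=\alpha]$;\\
$\ell$ $[\sigma=-1,\ 2\alpha=k-1]$; \ $up$ $[\sigma=2,\ k=2,\ \alpha=-1]$;\\
$p^2$ $[\sigma=2-\alpha$, and $k=2$ or $(k,\alpha)=(3,0)]$.

\item $\bb=V+\langle p,S\rangle$, $S=xp-ku$.\\
$R=\rho^{\sigma-k}$, $\rho=w_1$, $I_0=w$, $I=w_2/w_1^2$.\\
Terms: as in case 5 with $\alpha=k$.

\item $\bb=V+\langle p,S\rangle$, $S=xp-ku-x^k/k!$.\\
$R=\rho^{\sigma-k}$, $\rho=e^{-w}$, $I=w_1e^{w}$.\\
Terms: $u_j$ $[\sigma=j,\ 2\le j\le k]$; \ $x^k$ $[\sigma=0]$.

\item $\bb=V+\langle p,S,u\rangle$, $S=xp$.\\
$R=w^\nu\rho^{\sigma-k\nu}$, $\rho=w_1/w$, $I=ww_2/w_1^2$.\\
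Terms, with the required $(\nu,\sigma)$: $u_j$ $[(1,j),\ 2\le j<k]$; \ $\ell$ $[(1,-1)]$;\\
$x^k$ $[(0,-k)]$; \ $\ln w$ and $\ln w_1$ $[(0,0)]$; \ $p^2$ $[(2,2),\ k\le3]$; \ $up$ $[(2,1),\ k=2]$.

\item $\bb=V+\langle p,\ 2xp-(k-1)u,\ \ell\rangle$, $k\ge0$.\\
$R=w^{(1-k)/(1+k)}e^{Mu}$, $\rho=w^{2/(k+1)}$, $I=K$, where\\
$K=Zw^{-2(k+3)/(k+1)}$ and $Z=ww_2-\frac{k+2}{k+1}w_1^2$. Term: $u$.

\item $\bb=V+\langle p,xp,\ell,u\rangle$, $k\ge0$.\\
$R=w^\nu\rho^{(1-k-(k+1)\nu)/2}$, $\rho=Z^{1/2}/w$, $I=DK/(K\rho)$.\\
Terms: $u\ln K$ $[k=0,\ \nu=1]$; \ $\ln K$ $[k=1,\ \nu=0]$; \ $u^2$ $[k=1,\ \nu=2]$.

\item $\bb=\langle1,x,p,x^2,xp,p^2\rangle$.\\
$R=1$, $\rho=u_3^{1/3}$, $I=\tilde K=(3u_3u_5-5u_4^2)u_3^{-8/3}$. Term: $u$.

\item $\bb=\langle1,x,p,x^2,xp,p^2,u\rangle$.\\
$R=\tilde K^{-3\nu/2}$, $\rho=\tilde K^{1/2}u_3^{1/3}$, $I=D\tilde K/(\tilde K\rho)$. Term: $\ln\tilde K$ $[\nu=0]$.

\item $\bb=\langle1,u,u^2\rangle$.\\
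$R=p$, $\rho=1$, $I_0=x$, $I=u_3/p-\frac32(u_2/p)^2$.

\item $\bb=\langle1,u,u^2,p,xp,x^2p\rangle\simeq sl_2\oplus sl_2$.

\item $\bb=\langle1,x,u,p,xp,up,x(xp-u),u(xp-u)\rangle\simeq sl_3$.

\item $\bb=\langle1,x,x^2,u,p,xp,p^2,xE,pE,E^2\rangle\simeq sp_4$, where $E=2u-xp$.
\end{enumerate}
Cases 13--16 have no additional terms. In cases 14, 15, 16 take $j=1,2,3$, respectively, and put
\begin{gather*}
\Theta_1=u_1u_3-\tfrac32u_2^2,\qquad \Theta_2=9u_2^2u_5-45u_2u_3u_4+40u_3^3,\\
\Theta_3=10u_3^3u_7-70u_3^2u_4u_6-49u_3^2u_5^2+280u_3u_4^2u_5-175u_4^4,\\
\rho=\Theta_j^{1/(j+1)}/u_j,\qquad R=u_j\rho^{-j},\\
I=\rho^{-2}\Bigl(D^2\ln\rho-\tfrac12(D\ln\rho)^2-\tfrac2{j+2}\bigl(D^2\ln u_j-\tfrac1{j+1}(D\ln u_j)^2\bigr)\Bigr).
\end{gather*}

For the point classification, cases 11, 12 and 16 are deleted and two cases are added.
\begin{enumerate}\setcounter{enumi}{16}
\item $\bb=\langle1-p,\ u-xp,\ u^2-x^2p\rangle$, with no additional terms.\\
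$R=(u-x)p^{1/2}$, $\rho=p^{1/2}/(u-x)$, $I=\bigl((x-u)u_2+2p(1+p)\bigr)p^{-3/2}$.

\item The images under the Legendre transformation $(x,u,p)\mapsto(p,xp-u,x)$ of the following algebras and their equations: case 2 with $k=1$, and cases 1--4, 9, 10 with $k=2$, written in coordinates in which $V=\langle1,x\rangle$.
\end{enumerate}

This list is a rearrangement of Lie's. His theorem says that a finite-dimensional contact algebra is equivalent either to a point algebra or to one of cases 11, 12, 16. Up to point transformations, the point algebras are those of cases 1--10, 13--15 and 17, those of cases 3--8 with $k=1$, and the special affine and affine algebras of the plane.

Consider the last two groups. One of their members is equivalent to $\langle1,xp-u\rangle$, the Legendre image of $\langle1,u\rangle$. The others are equivalent to algebras of affine fields that contain the translations $\langle1,p\rangle$ and whose linear part is abelian, $sl_2$ or $gl_2$. The Legendre transformation takes these to cases 1--4, 9, 10 with $k=2$. This accounts for case 18. Case 17 is contact equivalent to case 9 with $k=0$. Indeed, a transitive contact realization of $sl_2$ is determined by a plane in $sl_2$ that is not a subalgebra, and all such planes are conjugate.

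In every case
\begin{equation}\label{inv}
[\varphi,R]=\chi(\varphi)R,\qquad X_\varphi\rho=(D\varphi_p)\rho,\qquad X_\varphi I_0=X_\varphi I=0
\qquad(\varphi\in\bb).
\end{equation}
In cases 1--8, 13 and 17 this is a direct substitution. In cases 9 and 10 it holds because $u,w,Z$ are $sl_2$-densities of weights $(1-k)/2$, $(k+1)/2$, $k+3$. In cases 11 and 12, $u_3^{1/3}dx$ and $\tilde K/9$ are the equi-affine arc element and curvature of the curve $(x,p)$. In cases 14--16, $I$ is the classical curvature, and $u_j$, $\Theta_j$ are the classical relative invariants:
\[
X_\varphi u_j=(\varphi_u+jD\varphi_p)u_j,\qquad
X_\varphi\Theta_j=(j+1)\bigl(\varphi_u+(j+1)D\varphi_p\bigr)\Theta_j .
\]
The parameters of $R$ run through all characters of $\bb$. Wherever they occur,
\[
\chi(\eta)=M\eta,\qquad \chi(p)=-\lambda,\qquad \chi(S)=\sigma,\qquad \chi(u)=\nu-1 .
\]
So $\chi=0$ means $M=0$, $\lambda=\sigma=0$ and $\nu=1$.

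Put $r=\dim\bb$ and $\mathcal D=\rho^{-1}D$. By \eqref{inv}, $\mathcal D$ commutes with $\bb$. The Wronskian of a basis of $\bb$ with respect to $D$ is nonzero, so for $i\ge\max(r-1,1)$ there are $i+2-r$ independent invariants of order at most $i$. The order of $I$ is $r$ if $I_0$ is present and $r-1$ otherwise. Hence $I_0,I,\mathcal DI,\dots$ form a complete set of invariants. Note also that $R$ and all additional terms have lower order than $I$.

\begin{theorem}\label{class}
An equation \eqref{eq} with a finite-dimensional maximal contact invariance algebra $\g$ is contact equivalent to an equation of one of the following forms.
\begin{itemize}
\item[(I)] For one of cases 1--16,
\begin{equation}\label{nf}
u_t=T+R\,\Phi(I_0,I,\mathcal DI,\mathcal D^2I,\dots),
\end{equation}
where $T$ is a linear combination of the allowed terms. Here $\g\simeq\C F\oplus\bb$, with generators as in Lemma~\ref{aut}(b).
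\item[(II)] Equation \eqref{nf} with $\chi=0$, where $\Phi$ and the coefficients of $T$ may also depend on $t$. Here $\g\simeq\bb$ consists of the solutions of the linear ordinary differential equation $\varphi_t=[\varphi,F]$ in $\bb$.
\item[(III)] One of the equations
\[
u_t=Bu+\Phi(t,x,w,w_1,\dots),\qquad
u_t=Bu+w\,\Phi\bigl(t,x,w_1/w,D(w_1/w),\dots\bigr),
\]
with $\g=V$ and $\g=V+\langle u\rangle$, respectively. Now $V$ is spanned by $k$ functions $\eta_i(t,x)$ with nonzero Wronskian in $x$, and $B$ is the operator of order less than $k$ with $B\eta_i=\partial_t\eta_i$.
\end{itemize}
Conversely, each of these equations admits the indicated algebra. The same statement holds for point symmetries and point equivalence, with cases 1--10, 13--15, 17 and 18.
\end{theorem}

The core of the proof is the following lemma. Since \eqref{main} is covariant under contact transformations, the lemma also covers case 18.

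\begin{lemma}\label{solve}
In cases 1--17, the solutions of \eqref{main} with a given character $\chi$ are the functions $T+R\Phi+\varphi_0$ with $\varphi_0\in\bb$.
\end{lemma}

\begin{proof}
Substitution shows that the allowed terms satisfy \eqref{main}. If $\delta=0$, then $F/R$ is an invariant. By linearity, it suffices to make $\delta$ vanish by subtracting allowed terms and elements of $\bb$ from $F$.

\emph{Step 1: characters that do not vanish on $V$.}
Let $\ad\eta$ be nilpotent on $\bb$ and let $\chi(\eta)\ne0$. The generalized eigenspaces of $\eta$ in $\C F\oplus\bb$ are then $\bb$-submodules. The one with eigenvalue $\chi(\eta)$ is a line complementary to $\bb$, so we can achieve $\delta=0$. This settles $M\ne0$. It also settles case 10 with $k=0$ and $\nu\ne1$, where $u$ is central. From now on $\chi(V)=0$. In case 1 it remains to subtract $Au$, where $A\eta=\delta\eta$.

\emph{Step 2: the conditions imposed by $V$ in cases 2--8.}
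Let $\s$ be the space of the parts linear in $(u,p)$ of the elements of $\bb$. Thus $\bb=V+\s$ except in case 7. For $\eta\in V$ write
\[
F_*\eta=\delta\eta=\xi_\eta p+a_\eta u+b_\eta .
\]
Since $V$ is abelian, $[\zeta,\delta\eta]=\xi_\eta\zeta'+a_\eta\zeta$ is symmetric in $\eta,\zeta\in V$. It therefore depends only on the 1-jets of both arguments. For $k\ge2$ these jets fill a plane, so there is a quadratic form $F_2$ in $(u,p)$, with coefficients depending on $x$, such that $F_{2*}\eta=\xi_\eta p+a_\eta u$. For $k=1$ take $F_2=a_1u^2/2$. Define $A$ of order less than $k$ by $A\eta=b_\eta$. Then
\begin{equation}\label{split}
F=F_2+Au+G(x,w,w_1,\dots).
\end{equation}
In the coordinates $x,u,\dots,u_{k-1},w,w_1,\dots$ the three summands have degrees $2,1,0$ in $u,\dots,u_{k-1}$.

In case 2 we have $\xi_\eta=0$. So $F_2=c(x)u^2$ with $c\eta$ constant for all $\eta$, and $F_2=0$ unless $k=1$. Also $AV\subset V$. Condition \eqref{main} for $\varphi=u$ splits into
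\[
(2-\nu)F_2=0,\qquad (1-\nu)Au\in\langle u\rangle,\qquad \sum w_iG_{w_i}-\nu G=\eta\in V .
\]
The last equation has the particular solution $-\eta/\nu\in\bb$ if $\nu\ne0$, and $\eta\ln w$ if $\nu=0$. This proves case 2.

\emph{Step 3: the condition imposed by $p$ in cases 3--8.}
It reads $F_x-\lambda F\in\bb$. In cases 5--8 we have $\lambda=0$, since $p\in[\bb,\bb]+V$. By \eqref{split},
\[
F_2=e^{\lambda x}q(u,p),\qquad (A_x-\lambda A)u\in\s,
\]
where $q$ has constant coefficients. Moreover $F_{2*}\eta\in\s$ for all $\eta\in V$.

We first find $q$. In cases 3 and 4, $e^{\lambda x}q_*\eta$ has constant coefficients. If $q$ were nondegenerate or a nonzero multiple of $u^2$, then $e^{\lambda x}\eta$ would be constant for all $\eta$, contrary to $k\ge2$. So $q=c(p-\beta u)^2$. If $c\ne0$, then $e^{\lambda x}(\eta'-\beta\eta)$ is constant, that is, $L=(D+\lambda)(D-\beta)$. In case 3, $\beta=0$.

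In cases 5--8 write $q=c_1p^2+2c_2up+c_3u^2$, and note that $\s\subset\langle p,xp,u\rangle$. Taking $\eta=x$ gives $c_3=0$ and $c_2(xp+u)\in\s$. If $k\ge3$, then $\eta=x^2$ gives $c_2=0$ and $c_1xp\in\s$. If $k\ge4$, then $\eta=x^3$ gives $c_1=0$. In case 7 only $p^2$ with $k=2$ survives. In all of cases 3--8 we now have $F_{2*}\eta\in\bb$, and hence $AV\subset V$.

Next we find $A$. In cases 3 and 4 with $\lambda\ne0$, we get $Au=e^{\lambda x}A_0u$ modulo $\s$. With $\lambda=0$ we get $Au=A_0u+x(c_1p+c_2u)$, where $c_2=0$ in case 3. Apply the last summand to $x^{i-1}e^{\beta x}$, where $\beta$ is a root of $L$ of multiplicity $i$. This gives $c_1\beta+c_2=0$ for every root. So the summand is zero, or else $L=(D-\beta)^k$ and it is a multiple of $x(p-\beta u)$.

In cases 5--8 we get $Au=A_0u+c_1xp+c_2x^2p+c_3xu$. The condition $Ax^{k-1}\in V$ gives $c_3=(1-k)c_2$, so the last two summands form $c_2\ell$. If $c_2\ne0$, then $2xp-(k-1)u\in\s$. This happens only in case 5 with $2\alpha=k-1$ and in case 8.

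In particular, $\delta p$ does not involve $S$ in case 7. So $G_x-\lambda G\in V$ in all cases. The kernel of $L(D-\lambda)$ is $V+\langle x^me^{\lambda x}\rangle$, whence
\[
G=cx^me^{\lambda x}+e^{\lambda x}H(w,w_1,\dots)\pmod V .
\]
Here $m=k$ in cases 5--8, and for $m=0$ the first summand is absorbed in $H$. We have shown that, modulo $\bb$, $F=T_0+e^{\lambda x}H$, where $T_0$ is a combination of the terms found in this step. This proves case 3.

\emph{Step 4: the remaining generators in cases 4--8.}
These are $u$, or $S$, or both. They preserve the span of $\bb$ and the terms of Step 3, and they preserve the space of functions $e^{\lambda x}H$. The two spaces meet in $V\cap\langle e^{\lambda x}\rangle$. Hence $T_0$ and $e^{\lambda x}H$ satisfy \eqref{main} separately.

By \eqref{ad}, $\ad u$ multiplies a term of degree $d$ by $d-1$. The operator $\ad(xp-\alpha u)$, with $\alpha=0$ in case 8, has the eigenvalues
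\[
j,\quad 0,\quad \alpha-k,\quad -1,\quad 2-\alpha,\quad 1-\alpha
\qquad\text{on}\qquad u_j,\quad xp,\quad x^k,\quad \ell,\quad p^2,\quad up .
\]
Keeping the terms whose eigenvalues agree with $\chi$, and using $xp\equiv\alpha u$ modulo $\bb$, we obtain the non-logarithmic terms of cases 4, 5, 6 and 8.

In case 7, modulo $\bb$, we have $xp\equiv ku+x^k/k!$, and $\ad S$ acts by
\[
u_j\mapsto ju_j\ \ (j\ge2),\qquad u\mapsto-x^k/k!,\qquad x^k\mapsto0,\qquad p^2\mapsto-4u-x^2\ \ (k=2).
\]
Its only eigenvectors are the multiples of the $u_j$ with $j\ge2$ and of $x^k$.

Finally, each remaining generator $Y$ gives
\[
[Y,e^{\lambda x}H]-\chi(Y)e^{\lambda x}H=c_Ye^{\lambda x},
\]
with $c_Y=0$ if $m=0$. Suppose $\chi(Y)$ differs from the eigenvalue of $Y$ on $e^{\lambda x}$. Then subtracting a constant from $H$ removes $c_Y$. In case 8 this removes both constants, because $u$ and $S$ commute. If all the eigenvalues agree with $\chi$, the constants are removed by subtracting multiples of $\ln w$ in case 4, of $\ln\rho$ in cases 5--7, and of $\ln w$ and $\ln w_1$ in case 8. In case 7, $\ln\rho=-u_k$.

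\emph{Step 5: cases 9--17.}
Let $\mathfrak l$ be a Levi subalgebra of $\bb$. By complete reducibility we may assume $[\mathfrak l,F]=0$. Then $\delta$ vanishes on $\mathfrak l$ and commutes with its action. This settles all semi-simple $\bb$.

Consider case 9 with $k\ge1$ and case 10 with $k\ge2$. The module $V$ is irreducible, and $\delta|_V$ can have a component in $\mathfrak l$ only if $k=3$. Such a component would make $[\zeta,\delta\eta]$ a nonzero multiple of the bracket of $sl_2$, which is not symmetric. So $\delta|_V$ is a scalar, and we remove it by subtracting a multiple of $u$. In case 10 the Jacobi identity then shows that $\delta u\in\langle u\rangle$ commutes with $V$, so $\delta u=0$.

In case 10 with $k=0$ and $\nu=1$, we remove $\delta u\in\langle u\rangle$ by a multiple of $u\ln K$. With $k=1$, $\delta$ maps $\langle1,u\rangle$ into itself. The computation of case 2 applies, with the $\mathfrak l$-invariant function $-\frac12\ln K$ in place of $\ln w$.

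In cases 11 and 12, $\mathfrak l=\langle x^2,xp,p^2\rangle$ commutes with $E=2u-xp$. On $\langle x,p\rangle$ the map $\delta$ is a scalar, which we remove by a multiple of $E$. Then $\delta1=0$, because $1=[x,p]$. In case 12, $\delta E\in\langle1,E\rangle$ commutes with $x$ and so is a constant. It is removed by a constant if $\nu\ne0$, and by a multiple of $\ln\tilde K$ if $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
The converse statement follows from \eqref{det} and Lemmas~\ref{aut}(b) and~\ref{solve}. If some symmetry has $\tau\ne0$, then Lemma~\ref{aut}, Lie's list and Lemma~\ref{solve} give form (I).

Suppose that $\tau=0$ throughout $\g$. By Lemma~\ref{inj}, each moment $t$ gives a faithful realization $\bb_t$ of $\g$. We must normalize $\bb_t$ analytically in $t$. Transitivity below refers to the space $(x,u,p)$ in the contact problem and to the plane $(x,u)$ in the point problem.

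If $\bb_t$ is intransitive, take a common first integral as the new $x$. Then $\g$ consists of fields $\eta(t,x,u)\partial_u$, so it is of the type of case 1, 2 or 13. Straighten a nonzero element of $V$, or a nilpotent element in case 13, to $\partial_u$. The commutation relations force $V$ to consist of functions of $(t,x)$, and the next generator, if there is one, to be $u+b(t,x)$. A shift of $u$ removes $b$. In case 13 the last generator is then $u^2$, so $\bb_t$ is independent of $t$. In the other two cases \eqref{det} integrates to form (III).

If $\bb_t$ is transitive at a point $z$, consider the flag $\mathfrak k_t\subset\mathfrak m_t\subset\g$. Here $\mathfrak k_t$ is the isotropy algebra at $z$ and $\mathfrak m_t=\{\varphi:\varphi(t,z)=0\}$; in the point problem use $\mathfrak k_t$ alone. The realization is locally the one on the corresponding homogeneous space, with contact plane $\mathfrak m_t/\mathfrak k_t$. So two realizations have equivalent images exactly when their flags are conjugate under $\operatorname{Aut}\g$. For equal flags, exponential coordinates give an equivalence that is analytic in $t$.

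Only finitely many inequivalent transitive algebras in Lie's list are isomorphic to $\g$. Indeed, $k$ is bounded. The weights of the adjoint representation determine $\alpha$ up to finitely many choices. They determine the roots of $L$ up to scaling and, in case 4, a shift, and these changes are realized by $x\mapsto cx$ and $u\mapsto e^{cx}u$. Each normal form gives a single orbit of flags, since the set on which it is transitive is connected.

Our analytic curve of flags therefore lies in finitely many orbits of the algebraic group $\operatorname{Aut}\g$. These orbits are locally closed. Near a generic $t$ the curve lies in one of them and lifts analytically to the group. Hence a $t$-dependent transformation makes $\bb_t$ equal to a fixed algebra $\bb$ of the list.

Once $\bb_t=\bb$, equation \eqref{det} says that $F$ satisfies \eqref{main} with $\chi=0$ for each $t$. By Lemma~\ref{solve}, $F=T+R\Phi+\varphi_0(t)$ with $\varphi_0(t)\in\bb$. A transformation $g(t)$ from the local group of $\bb$ adds to $F$ the element $\dot gg^{-1}\in\bb$ and, because $\chi=0$, an element of $\bb$ depending only on $t$ and $g$. Solving an ordinary differential equation for $g$ removes $\varphi_0$ and gives form (II).
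\end{proof}

For special $\Phi$, a normal form may admit more symmetries than indicated. The next theorem shows that every entry nevertheless occurs as a maximal algebra.

\begin{theorem}\label{real}
Fix a form (I)--(III), a case, a character and an allowed $T$ (in form (III), a space $V$). Let $n\ge\max(r,3)$. Let $y$ be the invariant of order $n$ among the arguments of $\Phi$, and let $J_1,\dots,J_s$ be the arguments of lower order, including $t$ in forms (II) and (III). If
\[
\Phi=y^{s+3}+y^{s+1}+\sum_{i=1}^sJ_iy^i,
\]
then the maximal contact invariance algebra is exactly the one indicated in Theorem~\ref{class}.
\end{theorem}

\begin{proof}
In form (III) read $T=Bu$ and $R=1$ or $w$. Write \eqref{det} as $QF+(\tau'-\varphi_u)F=\varphi_t$. The function $y$ is affine in $u_n$, and so is $Qu_n$ because $n\ge3$. Hence $Qy=ay+b$, with $a,b$ of order less than $n$. The functions $R$ and $T$ also have order less than $n$. Put $\kappa=QR/R+\tau'-\varphi_u$. The coefficients of $y^{s+3}$, $y^{s+2}$ and $y^{s+1}$ give
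\[
\kappa+(s+3)a=0,\qquad b=0,\qquad \kappa+(s+1)a=0 .
\]
So $Qy=0$ and $\kappa=0$, and the coefficient of $y^i$ then gives $QJ_i=0$. In forms (II) and (III) this includes $\tau=0$.

Thus, at each fixed $t$, the field $X_\varphi$ annihilates all invariants of $\bb$ of order at most $n$. It is therefore a pointwise combination $\sum c_iX_{\varphi_i}$ of the basis fields of $\bb$ on the $n$-jets. Evaluating the contact forms on this identity gives $D^j\varphi=\sum c_iD^j\varphi_i$ for $0\le j\le n$. Since $n\ge r$, the Wronskian of $\varphi,\varphi_1,\dots,\varphi_r$ vanishes, and so $\varphi\in\bb$ at that moment. Hence $\psi$ agrees at one moment with one of the indicated symmetries, and Lemma~\ref{inj} completes the proof.
\end{proof}

As an example, take case 5 with $k=2$, $\alpha=-1$, $\sigma=2$. It gives
\[
u_t=up+u_2\,\Phi\bigl(u_3u_2^{-4/3},\dots\bigr),\qquad \bb=\langle1,\ x,\ p,\ xp+u\rangle .
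\]
Here $N1=p$, $Nx=xp+u$ and $N(xp+u)=2F$. So $e^{tN}1=1+tp$ is the Galilei symmetry and $e^{tN}x=x+t(xp+u)+t^2F$ is the projective symmetry of the Burgers equation. Case 8 with the term $up$ and constant $\Phi$ gives $u_t=up+cu_2^5/u_3^3$. Both results agree with \cite{BL}. The two $sl_2$-invariant families of the class $\mathcal L_1$ in \cite{ZL} are case 2 with the term $u^2$ and its Legendre image.

The list also determines the equations with the second largest symmetry algebra. The three series below were studied in \cite{BL} within the subclass $u_t=F(u_n)$. We show that in the whole class \eqref{eq} there are only three further equations.

\begin{theorem}\label{sub}
The contact symmetry algebra of \eqref{eq} has dimension $n+4$ if and only if the equation is contact equivalent to one of
\begin{gather*}
u_t=u_n^\nu,\qquad u_t=\ln u_n,\qquad u_t=e^{u_n},\\
u_t=u_j^{\,j+1}\,\Theta_j^{-j/(j+1)},\qquad n=2j+1,\quad j=1,2,3 .
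\end{gather*}
Here $\nu\ne0,\,1,\,(1-n)/(1+n)$, and for $n=2$ also $\nu\ne-1,\,1/3$. These equations are pairwise inequivalent, except that $\nu$ and $-\nu$ are equivalent for $n=2$.
\end{theorem}

\begin{proof}
Let $n+4\le\dim\g<\infty$. Then $r\ge n+3$ in form (I), and $r\ge n+4$ in forms (II) and (III). The order of $I$ exceeds $n$ and the orders of $R$ and $T$, so $\Phi$ depends at most on $I_0$ and $t$.

In cases 11--13, $F$ then has order at most one, or has order five with $r=7$. Neither is possible. Cases 14--16 give the three exceptional equations, in form (I) with $r=n+3$. It remains to consider cases 1--10.

Let $n<k$, so that $F$ does not depend on $w,w_1,\dots$. If $M\ne0$, then $M$ has order $k-1$, so $n=k-1$ and $r\ge k+2$. This is case 5, and it gives $u_t=e^{u_n}$ after scaling. If $M=0$, then $F$ is linear apart from a quadratic term, which requires $k\le3$. So the equation is linear or has the form $u_t=c_1p^2+c_2u_2$. Both are linearizable and hence excluded.

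Let $n\ge k$. Then $r\ge k+3$, which leaves cases 8 and 9 with $n=k$, and case 10 with $n\le k+1$.
\begin{itemize}
\item In case 8, order $k$ forces $\sigma=k\nu$. For $\nu\ne0$ no term is allowed and we get $u_t=u_n^\nu$. For $\nu=0$ we get $u_t=\ln u_n$.
\item Case 9 gives $F=cu_n^{(1-n)/(1+n)}+c'u$. A $t$-dependent scaling of $u$ and a change of $t$ reduce this to \eqref{max}.
\item In case 10, $F$ must not involve $Z$. This forces $k=n$ and $\nu=(1-n)/(1+n)$, which is \eqref{max}.
\end{itemize}
Only the last possibility has $r=n+4$. It has $\chi\ne0$, so forms (II) and (III) do not occur. In passing we have recovered Magadeev's bound and his extremal equation.

Conversely, the listed equations admit at least $n+4$ symmetries, by cases 8, 5 and 14--16. We must show that they are not linearizable and not equivalent to \eqref{max} or to each other.

For $n\ge3$, equivalence transformations act affinely on $u_n$ and on $u_t$, with coefficients of order less than $n$. They therefore preserve nonlinearity in $u_n$ and the ratio $F_{u_n}F_{u_nu_nu_n}/F_{u_nu_n}^2$. For the three series this ratio equals $(\nu-2)/(\nu-1)$, $2$ and $1$. The exceptional equations have the same ratio as \eqref{max}. However, they admit semi-simple algebras of rank two, whereas the algebra of \eqref{max} has Levi factor $sl_2$.

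For $n=2$ the transformations are affine in $z=u_t$ and fractional linear in $u_2$. Regard $u_2$ as a function of $z$. Its Schwarzian derivative vanishes for linearizable equations. For the three series it equals $(1-\nu^{-2})/(2z^2)$, $-1/2$ and $1/(2z^2)$. This separates the series and determines $\nu^2$. The Legendre transformation, with $t\mapsto-t$, interchanges $\nu$ and $-\nu$.
\end{proof}

\section{Concluding Remarks}

The classification rests on three steps:
\begin{itemize}
\item restricting the symmetry algebra to one moment of time;
\item solving the linear condition \eqref{main} for every algebra in Lie's list;
\item normalizing, analytically in $t$, the algebras that leave time unchanged.
\end{itemize}
The order of the equation enters only through the number of arguments of $\Phi$, which is why one list serves all orders. For $n=2$ it includes the equations left open in \cite{ZL} and the solvable algebras of dimension greater than four not covered in \cite{HZQ}.

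We have not used the normalizer of $\bb$ to scale or remove the constants in $T$. Nor have we removed the coincidences that the Legendre transformation produces for $k=2$. For form (I), Lemma~\ref{aut}(c) is the exact criterion of equivalence.

Real analytic equations are covered up to complex equivalence, and the statements about dimensions apply to them unchanged. Separating the real forms would require solving \eqref{main} for the real contact algebras classified in \cite{DK}, which we have not done here.

\end{document}
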